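\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\title{NICE FORMULAS OF EVERY AVOIDABILITY INDEX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}ABSTRACT\end{center}
\begin{quote}
Every integer $q\ge 2$ is the avoidability index of a nice formula, so the conjecture of Ochem and Rosenfeld that all nice formulas are 3-avoidable is false.
\end{quote}

A \emph{formula} [1] is a finite nonempty set of nonempty words. These words are its \emph{fragments}, and their letters are its \emph{variables}. A formula $\Phi$ \emph{occurs} in a word $w$ if one substitution of nonempty words for the variables turns every fragment into a factor of $w$. Otherwise $w$ \emph{avoids} $\Phi$. The \emph{index} $\lambda(\Phi)$ is the least size of an alphabet on which some infinite word avoids $\Phi$, and $\lambda(\Phi)=\infty$ if there is no such finite alphabet. A formula is \emph{nice} if for each variable there is a fragment containing it at least twice. Conjecture 8 of Ochem and Rosenfeld [2] states that $\lambda(\Phi)\le 3$ for every nice formula $\Phi$.

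In [3] this inequality was proved for doubled patterns, which are the nice formulas with one fragment. In [4] it was proved for circular formulas, and in [5] for nice formulas with at most three variables. Among formulas that are not nice, one of index 5 was found in [6], and Ochem [7] has recently shown that every integer $q\ge2$ is the index of a formula. The result closest to ours is Corollary 1 of [7]: the index $q$ is attained by a formula in which exactly one variable violates the condition of niceness. To our knowledge, no nice formula of index greater than 3 was known.

Call a formula \emph{$r$-nice} if for each variable there is a fragment containing it at least $r$ times. We show that the conjecture fails, and that it still fails if both the number of letters and the required number of repetitions are increased.

\head{THEOREM.} \emph{For all integers $q\ge2$ and $r\ge2$ there is an $r$-nice formula $\Phi$ with $\lambda(\Phi)=q$.}

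\medskip
The method resembles Melnichuk's proof [8] that an avoidable pattern with $\alpha$ variables has index at most $2\alpha+4$. Her word is a hierarchy of blocks of equal length, and each block has more marked places than an occurrence of the pattern can spoil. An unspoiled place is chosen after the occurrence is given, and it lets the induction pass to the next level. Here the roles of the pattern and the word are the opposite: the hierarchy lies in the formula, and the places are spoiled by an arbitrary word (Lemmas 1 and 2). Her rule of giving a broken block to the variable that contains its marker is used in Lemma 4. The removal of factors that do not recur, in Lemma 1\,c), is a classical argument; compare [7, Section 3].

\head{PROOF.} Fix $r\ge2$. Put $Z_1=\xi_1$ and $Z_{i+1}=Z_i\xi_{i+1}Z_i$. By Zimin's theorem [9], stated for formulas in [10], $\lambda(\Phi)=\infty$ if and only if $\Phi$ occurs in some $Z_i$. This gives the known fact that nice formulas have finite index. Indeed, suppose that a nice formula occurs in $Z_i$, and let $\xi_j$ be the letter with the largest subscript in the images of the variables. The image of some fragment contains $\xi_j$ twice. But any two copies of $\xi_j$ in $Z_i$ are separated by a letter with a larger subscript, a contradiction.

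The main step is the following lower bound. The exact values will be deduced from it at the end.

\head{PROPOSITION.} \emph{For every $k\ge2$ there is an $r$-nice formula that occurs in every sufficiently long word on $k$ letters.}

\head{PROOF.} We must find, in an arbitrary word, a family of factors each of which recurs with gaps that can be cut into members of the same family. The difficulty is that the numbers of pieces have to be prescribed before the word is known.

Fix an alphabet of $k$ letters, and put
\[
\kappa=k+k^2,\qquad R=(2r-1)^{\kappa+1},\qquad M=2R+1,\qquad K=k+k^2+\dots+k^M .
\]
Note that $R\ge4$ and $K\ge M$. For a word $W$ on this alphabet, let $F_m(W)$ be the set of its nonempty factors of length at most $m$, and let $c(W)=|F_M(W)|$. Then $|F_2(W)|\le\kappa$ and $c(W)\le K$. A word is \emph{$x$-free} if $x$ is not a factor of it.

We often use the following fact without comment. If $l_i\le l_i'$ are positive integers and $\sum l_i\le|W|\le\sum l_i'$, then $W$ can be cut into consecutive pieces, the $i$th of which has length in $[l_i,l_i']$.

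\head{DEFINITION 1.} Let $d$ be a positive integer. A nonempty word $x$ \emph{returns} in $W$ at scale $d$ if $W$ has a factor
\[
x\,y_1\,x\,y_2\cdots x\,y_{r-1}\,x,\qquad d\le|y_i|\le Rd\quad(1\le i<r).
\]
A nonempty word $W$ is \emph{$(m,d)$-closed} if every element of $F_m(W)$ returns in $W$ at scale $d$.

A word that does not return in $W$ does not return, at the same scale, in any factor of $W$.

\head{LEMMA 1.} \emph{Suppose that $x$ does not return in $W$ at scale $d$.}

a) \emph{Let $r$ intervals be marked in $W$ from left to right. Suppose that any two consecutive ones are separated by at least $d$ letters and lie together in an interval of length at most $Rd$. Then one of the marked intervals is $x$-free.}

b) \emph{If $|W|=(2r-1)l\le Rd$ for an integer $l\ge d$, then $W$ has an $x$-free factor of length $l$.}

c) \emph{If $|W|=Rd$, then $W$ has an $x$-free $(2,d)$-closed factor of length at least $d$.}

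d) \emph{Let $D,\gamma,\gamma'$ be positive integers with $d/D\le\gamma\le d$ and $\gamma'\le d$, and put $b=2Dr$. If $|W|=(b-1)\gamma+\gamma'$, then $W$ can be cut into $b$ pieces so that one of them is $x$-free of length $\gamma'$ and the others have length $\gamma$.}

\head{PROOF.} a) Otherwise choose a copy of $x$ in each marked interval. The gaps between consecutive copies have lengths in $[d,Rd]$, so $x$ returns.

b) Cut $W$ into $2r-1$ pieces of length $l$, and apply a) to the pieces with odd numbers.

c) By b), $W$ has an $x$-free factor $V_0$ of length $(2r-1)^\kappa d$. Suppose that $V_i$ has length $(2r-1)^{\kappa-i}d$, where $i<\kappa$, and is not $(2,d)$-closed. Apply b) to $V_i$ and to an element of $F_2(V_i)$ that does not return in $V_i$. We get a factor $V_{i+1}$ of $V_i$, of length $(2r-1)^{\kappa-i-1}d$, with $|F_2(V_{i+1})|<|F_2(V_i)|$. The process cannot reach $V_\kappa$, since this would be a nonempty word with $F_2(V_\kappa)=\varnothing$. So some $V_i$ is $(2,d)$-closed.

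d) Put $i=\lceil 2d/\gamma\rceil$. Then $i\le2D$ and $2d\le i\gamma<3d$. Mark the $r$ intervals of length $\gamma'$ that begin after $0,i\gamma,\dots,(r-1)i\gamma$ letters. They lie in $W$ because $(r-1)i\le b-1$. Two consecutive ones are separated by $i\gamma-\gamma'\ge d$ letters and span $i\gamma+\gamma'\le4d\le Rd$ letters. By a), one of them is $x$-free. The parts of $W$ before and after it have lengths divisible by $\gamma$. This proves Lemma 1.

\head{DEFINITION 2.} A factor $B$ of $W$ is a \emph{$d$-source} of $W$ if it is $(M,d)$-closed, or if it is $(2,d)$-closed and $c(B)<c(W)$. The source is \emph{wide} if it is $(M,d)$-closed, and \emph{narrow} otherwise. A wide source \emph{supplies} the words of $F_M(B)$. A narrow source supplies the words of $F_2(B)$.

Thus every word supplied by a $d$-source $B$ returns in $B$ at scale $d$.

\head{DEFINITION 3.} Let $P=\pi_1\cdots\pi_l$, where each $\pi_i$ is either a positive integer or the symbol $*$. A word $W$ \emph{fits} $P$ if $W=y_1\cdots y_l$, where $|y_i|\in\{1,2\}$ when $\pi_i=*$, and $y_i$ is supplied by some $d$-source of $W$ when $\pi_i=d$.

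\head{REMARK.} A $d$-source of a factor of $W$ is also a $d$-source of $W$, and supplies the same words. Hence, if $W'$ fits $P'$ and $W''$ fits $P''$, then $W'W''$ fits $P'P''$.

\medskip
The words fitting a power of $*$ vary in length only by a factor of 2. The next lemma raises this factor to $R$, which is the uncertainty allowed in Definition 1.

\head{LEMMA 2.} \emph{For every integer $D\ge M$ there are a finite nonempty set $S$ of positive multiples of $D$, a word $P$ over $S\cup\{*\}$ containing every element of $S$, and an integer $D'\ge M$, such that every word $W$ on $k$ letters with $D'\le|W|\le RD'$ fits $P$.}

\head{PROOF.} Put
\[
b=2Dr,\qquad n=2KD(R+1),\qquad a=bn,
\]
\[
e_j=(2a+1)^j,\qquad p_j=2Ke_j\qquad(j\ge0).
\]
For $j\ge1$ let $d_j=Dp_{j-1}$. Define words $P_j$ and numbers $u_j$ by
\begin{align*}
P_0&=*^{2K}, & P_j&=P_{j-1}^{\,a}\,(d_j)^{p_{j-1}}\,P_{j-1}^{\,a},\\
u_0&=4K, & u_j&=2a\,u_{j-1}+Mp_{j-1}.
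\end{align*}
Here $(d_j)^{p_{j-1}}$ is the letter $d_j$ written $p_{j-1}$ times. So $P_j$ consists of $2a+1$ blocks of equal length, and $|P_j|=p_j$. The recurrence gives
\begin{equation}
\frac{u_j}{p_j}=M-(M-2)\Bigl(\frac{2a}{2a+1}\Bigr)^j .
\end{equation}
In particular $2p_j\le u_j\le Mp_j$. We prove the following statement by induction on $j$, for all integers $s$ with $0\le s\le K$ at once:
\begin{equation}
\text{if } c(W)\le s \text{ and } p_j+se_j\le|W|\le u_j-se_j, \text{ then } W \text{ fits } P_j .
\end{equation}
Thus a word with fewer factors is allowed a wider range of lengths.

For $j=0$ the length of $W$ lies in $[2K,4K]$, so $W$ can be cut into $2K$ pieces of length 1 or 2.

Let $j\ge1$, and let $W$ satisfy the assumptions of (2). Since $W$ is nonempty, $s\ge1$. Write
\[
p=p_{j-1},\quad e=e_{j-1},\quad d=d_j=Dp,\quad \alpha=p+se,\quad \beta=u_{j-1}-se .
\]
From $2se\le p$, $2p\le u_{j-1}\le Mp$ and $M\le D$ we obtain
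\begin{equation}
p\le\alpha-e<\alpha\le\beta<\beta+e\le Mp\le d .
\end{equation}
The assumption on the length reads $(2a+1)\alpha\le|W|\le2a\beta+Mp-se$. Therefore
\begin{equation}
2a\alpha+p\le|W|\le2a\beta+Mp .
\end{equation}
By the induction hypothesis, every factor of $W$ with length in $[\alpha,\beta]$ fits $P_{j-1}$. There are two cases.

a) Suppose that $W$ is $(M,d)$-closed. Then $W$ is a wide $d$-source of itself. By (4) we can cut $W$ into $2a+1$ pieces so that the middle one has length in $[p,Mp]$ and the others have lengths in $[\alpha,\beta]$. The middle piece is a product of $p$ elements of $F_M(W)$, and the others fit $P_{j-1}$. So $W$ fits $P_j$.

b) Suppose that some $x\in F_M(W)$ does not return in $W$ at scale $d$. Every $x$-free factor $V$ of $W$ has $c(V)<c(W)\le s$. By the induction hypothesis with $s-1$ in place of $s$,
\begin{equation}
\text{every $x$-free factor of $W$ with length in $[\alpha-e,\beta+e]$ fits $P_{j-1}$.}
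\end{equation}

We first place the middle block. Since $|W|/2\ge ap\ge Rd$, there is an interval of length $Rd$ in $W$ that begins after $\lfloor|W|/2\rfloor$ letters. By Lemma 1\,c), it contains an $x$-free $(2,d)$-closed factor $B$ of length at least $d$. As $c(B)<c(W)$, this factor is a $d$-source of $W$. Let $Y$ consist of the first $p$ letters of this copy of $B$, and write $W=W_1YW_2$ accordingly. Each letter of $Y$ is supplied by $B$. It remains to show that $W_1$ and $W_2$ fit $P_{j-1}^{\,a}$.

Each $|W_i|$ differs from $|W|/2$ by at most $Rd$. By (3) and (4), we have $a\alpha\le|W|/2\le a\beta+d$. Since $(R+1)d=ne$ and $a=bn$, it follows that
\[
n(b\alpha-e)\le|W_i|\le n(b\beta+e).
\]
Cut $W_i$ into $n$ parts with lengths in $[b\alpha-e,\,b\beta+e]$. It suffices to show that each part $T$ fits $P_{j-1}^{\,b}$.

If $b\alpha\le|T|\le b\beta$, cut $T$ into $b$ pieces with lengths in $[\alpha,\beta]$. Otherwise
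\[
|T|=(b-1)\gamma+\gamma',\qquad\text{where }\gamma\in\{\alpha,\beta\}\text{ and }\alpha-e\le\gamma'\le\beta+e .
\]
By (3), Lemma 1\,d) applies to $T$. It gives $b-1$ pieces of length $\gamma$, which fit $P_{j-1}$, and one $x$-free piece of length $\gamma'$, which fits $P_{j-1}$ by (5). This proves (2).

By (1) there is $t\ge1$ with $u_t\ge(M-\frac12)p_t$. Apply (2) with $j=t$ and $s=K$. Since $Ke_t=p_t/2$, every word with length between $2p_t$ and $(M-1)p_t=2Rp_t$ fits $P_t$. Take
\[
P=P_t,\qquad S=\{d_1,\dots,d_t\},\qquad D'=2p_t\ge4K\ge M .
\]
This proves Lemma 2.

\medskip
The words supplied by the sources in Lemma 2 have gaps of their own, and these must be cut in turn. We therefore iterate the lemma. The iteration can be stopped because a nested sequence of sources has at most $K$ narrow members.

Put $h=2K$ and $D_h=2K$. For $i=h-1,h-2,\dots,0$, apply Lemma 2 with $D=D_{i+1}$, and denote the resulting set, word and integer by $S_{i+1}$, $P^{(i)}$ and $D_i$. So $S_i$ consists of multiples of $D_i$ for $1\le i\le h$.

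\head{DEFINITION 4.} A \emph{type} is a sequence $\tau=(\delta_1,\dots,\delta_i)$, where $1\le i\le h$ and $\delta_l\in S_l$ for all $l$. Write $\tau|l=(\delta_1,\dots,\delta_l)$. We define a word $Q_\tau$ whose letters are types.

If $i<h$, then $Q_\tau$ is obtained from $P^{(i)}$ by replacing $*$ with $\tau$, and each $d\in S_{i+1}$ with $(\delta_1,\dots,\delta_i,d)$.

If $i=h$, then $Q_\tau=(\tau|1)(\tau|2)\cdots(\tau|h)$.

In both cases put $\omega_\tau=Q_\tau^{\,\delta_i/D_i}$.

\head{DEFINITION 5.} Let $w$ be a finite word on $k$ letters. A \emph{chain} of type $\tau=(\delta_1,\dots,\delta_i)$ in $w$ is a sequence $w=B_0,B_1,\dots,B_i$ in which $B_l$ is a $\delta_l$-source of $B_{l-1}$ for $1\le l\le i$. Let $G_\tau(w)$ be the set of all words supplied by the last members of chains of type $\tau$. For a word $Q=\tau_1\cdots\tau_l$ over the set of types, let $G_Q(w)$ be the product of sets $G_{\tau_1}(w)\cdots G_{\tau_l}(w)$.

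\head{LEMMA 3.} \emph{For every type $\tau$ and every $x\in G_\tau(w)$, the word $w$ has a factor $x\,y_1\,x\cdots x\,y_{r-1}\,x$ with $y_1,\dots,y_{r-1}\in G_{\omega_\tau}(w)$.}

\head{PROOF.} Let $\tau=(\delta_1,\dots,\delta_i)$, and let $x$ be supplied by the last member of a chain $B_0,\dots,B_i$ of type $\tau$. Then $x$ returns in $B_i$ at scale $\delta_i$. Each of the $r-1$ gaps has length in $[\delta_i,R\delta_i]$, so it can be cut into $\delta_i/D_i$ pieces with lengths in $[D_i,RD_i]$. It is enough to show that each such piece $W$ belongs to $G_{Q_\tau}(w)$.

a) Suppose that $i<h$. Then $W$ fits $P^{(i)}$. A piece of $W$ corresponding to $*$ lies in $F_2(B_i)$, and hence in $G_\tau(w)$. A piece corresponding to $d\in S_{i+1}$ is supplied by a $d$-source $B$ of $W$. By the Remark, $B$ is a $d$-source of $B_i$. So $B_0,\dots,B_i,B$ is a chain, and the piece lies in $G_{(\delta_1,\dots,\delta_i,d)}(w)$.

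b) Suppose that $i=h$. We have $K\ge c(B_0)\ge c(B_1)\ge\dots\ge c(B_h)$, and $c(B_l)<c(B_{l-1})$ whenever $B_l$ is narrow. Hence at least $K$ of the $2K$ sources $B_1,\dots,B_h$ are wide. Also
\[
h=2K\le|W|\le2KR\le KM .
\]
So $W$ can be cut into $h$ nonempty pieces such that the $l$th has length at most $M$ if $B_l$ is wide, and length 1 if $B_l$ is narrow. Since $W$ is a factor of every $B_l$, the $l$th piece is supplied by $B_l$ and lies in $G_{\tau|l}(w)$. This proves Lemma 3.

\medskip
The words $\omega_\tau$ do not depend on $w$, so we can now write one formula for all $w$. Let $\Omega$ be the set of all words of length $D_0$ on our $k$ letters. As variables take all pairs $X=(\tau,f)$, where $\tau$ is a type and $f$ is a function on $\Omega$ with $f(w)\in G_\tau(w)$ for every $w\in\Omega$.

There are finitely many variables, since there are finitely many types and $|f(w)|\le M$. There is at least one: every $w\in\Omega$ fits $P^{(0)}$, so $G_{(d)}(w)\ne\varnothing$ for all $d\in S_1$.

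Let $X=(\tau,f)$ be a variable, and let $\omega_\tau=\tau_1\cdots\tau_l$. For each $w\in\Omega$, apply Lemma 3 to $x=f(w)$, and fix factorizations of the resulting gaps:
\[
y_i=g_{i,1}(w)\cdots g_{i,l}(w),\qquad g_{i,j}(w)\in G_{\tau_j}(w)\qquad(1\le i<r).
\]
Then each pair $(\tau_j,g_{i,j})$ is a variable. Put $U_i=(\tau_1,g_{i,1})\cdots(\tau_l,g_{i,l})$, and assign to $X$ the fragment
\[
X\,U_1\,X\,U_2\cdots X\,U_{r-1}\,X .
\]
Let $\Phi$ consist of the fragments assigned to all the variables. Every variable occurs at least $r$ times in its own fragment, so $\Phi$ is $r$-nice. For each $w\in\Omega$, the substitution $(\tau,f)\mapsto f(w)$ has nonempty images and turns every fragment into a factor of $w$. So $\Phi$ occurs in every word of length at least $D_0$ on $k$ letters. This proves the Proposition.

\medskip
It remains to obtain a prescribed index. The next definition, part a) of Lemma 4, and the language of outputs are taken from [7, Section 5]. The encoding there depends on the shape of a particular avoiding word. We need one that applies to any word.

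\head{DEFINITION 6.} The formula $\Phi^{[m]}$ is obtained from $\Phi$ by replacing each variable $X$ everywhere with a product $X_1\cdots X_m$ of new variables, different for different $X$.

Thus $\Phi^{[m]}$ occurs in a word exactly when $\Phi$ occurs in it with all images of length at least $m$. If $\Phi$ is $r$-nice, so is $\Phi^{[m]}$.

\head{LEMMA 4.} \emph{Let $\lambda(\Phi)<\infty$, let $k\ge2$, and put $m_0=7(3k^4+4)$.}

a) \emph{If $\lambda(\Phi)>k^m$, then $\lambda(\Phi^{[m]})>k$.}

b) \emph{For all sufficiently large $m$ we have $\lambda(\Phi^{[m]})=2$.}

c) \emph{If $m\ge m_0$ and $\lambda(\Phi^{[m+1]})\le k$, then $\lambda(\Phi^{[m]})\le k+1$.}

\head{PROOF.} a) Cut an infinite word on $k$ letters into blocks of length $m$, and regard the blocks as letters. The formula $\Phi$ occurs in the resulting word, and every image consists of at least one block.

For b) and c) we encode an infinite word $w$ by a word $w'$ of the following form, for a suitable $N$. The copies of a special letter $\#$ come in triples $\#s\#s'\#$, where $s,s'$ do not contain $\#$ and $1\le|s|=|s'|\le N$. Different triples are separated by more than $N$ letters. Each position of $w'$ has an \emph{output}, which is a possibly empty word. The two outer letters $\#$ of a triple have empty output. The output of the middle $\#$ depends only on $|s|$. The output of any other letter depends only on that letter. The outputs, read in order, spell $w$.

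The output of a position is determined by its letter and the $2N+2$ letters to its left. Indeed, a letter $\#$ is the first of its triple exactly when none of the preceding $N+1$ letters is $\#$. It is the middle one exactly when it is not the first and the preceding $\#$ is the first. In that case the distance between them gives $|s|$. In the same way, the output is determined by the letter and the $2N+2$ letters to its right.

In a factor of length at least $4N+5$, every position has at least $2N+2$ letters of the factor on one of its sides. So all copies of such a factor have the same output. Suppose that $\Phi$ occurs in $w'$ with all images of length at least $4N+5$. Replacing each image by its output then gives a well defined substitution that turns every fragment into a factor of $w$. Only the lengths of the outputs remain to be checked.

b) Let $w$ avoid $\Phi$ on the alphabet $\{1,\dots,N\}$. Replace each letter $i$ with the block $0^{N+1}\#0^i\#0^i\#$. The middle $\#$ has output $i$, and $0$ has empty output. A factor of $w'$ of length at least $6N+8$ contains a whole block, so its output is nonempty. Hence the binary word $w'$ avoids $\Phi^{[m]}$ for all $m\ge6N+8$. The index is not 1, because every formula occurs in the infinite word on one letter.

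c) Let $w$ avoid $\Phi^{[m+1]}$ on $k$ letters. Put $N=k^4$, and fix a bijection $\nu$ from the words of length 4 onto $\{1,\dots,N\}$. Cut $w$ into blocks of length $3N+5$, and write each block as $zsvs'z'$, where
\[
|zs|=2N+1,\qquad |v|=4,\qquad |s'z'|=N,\qquad |s|=|s'|=\nu(v).
\]
Replace it with the block $z\#s\#s'\#z'$ of length $3N+4$. The middle $\#$ has output $v$, and each of the original $k$ letters is its own output. Since $|z|>N$, the resulting word $w'$ on $k+1$ letters has the required form.

A factor of $w'$ of length at least $m_0=7(3N+4)$ contains at least six whole blocks. The output of each of them is one letter longer than the block. The factor has at most two incomplete blocks, and each of these loses at most two letters on passing to its output. So the output of the factor is longer than the factor. An occurrence of $\Phi^{[m]}$ in $w'$ would therefore give an occurrence of $\Phi^{[m+1]}$ in $w$, which is impossible. This proves Lemma 4.

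\medskip
For $q=2$, apply Lemma 4\,b) to any $r$-nice formula. Let $q\ge3$, put $k=q-1$, and take $m_0$ from Lemma 4. The Proposition, applied to an alphabet of $k^{m_0}$ letters, gives an $r$-nice formula $\Phi$ with $k^{m_0}<\lambda(\Phi)<\infty$. By Lemma 4\,a), $\lambda(\Phi^{[m_0]})>k$. By Lemma 4\,b), there is then an integer $m\ge m_0$ such that
\[
\lambda(\Phi^{[m]})>k\ge\lambda(\Phi^{[m+1]}).
\]
By Lemma 4\,c), the $r$-nice formula $\Phi^{[m]}$ has index exactly $k+1=q$. This completes the proof of the Theorem.

\bigskip
\begin{center}REFERENCES\end{center}

\noindent[1] CASSAIGNE J. Motifs \'evitables et r\'egularit\'es dans les mots. Ph.D. thesis, Universit\'e Paris VI, 1994.

\smallskip\noindent[2] OCHEM P., ROSENFELD M. Avoidability of palindrome patterns. Electron. J. Combin. 28(1) (2021), P1.4.

\smallskip\noindent[3] OCHEM P. Doubled patterns are 3-avoidable. Electron. J. Combin. 23(1) (2016), P1.19.

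\smallskip\noindent[4] GAMARD G., OCHEM P., RICHOMME G., S\'E\'EBOLD P. Avoidability of circular formulas. Theoret. Comput. Sci. 726 (2018), 1--4.

\smallskip\noindent[5] OCHEM P., ROSENFELD M. On some interesting ternary formulas. Electron. J. Combin. 26(1) (2019), P1.12.

\smallskip\noindent[6] CLARK R. J. Avoidable formulas in combinatorics on words. Ph.D. thesis, University of California, Los Angeles, 2001.

\smallskip\noindent[7] OCHEM P. The avoidability indices of formulas. arXiv:2612.26006, 2026.

\smallskip\noindent[8] MELNICHUK I. Avoidable words. arXiv preprint, January 2018 (in Russian).

\smallskip\noindent[9] ZIMIN A. I. Blocking sets of terms. Math. USSR-Sb. 47 (1984), 353--364.

\smallskip\noindent[10] CURRIE J., MOL L., RAMPERSAD N. On avoidability of formulas with reversal. RAIRO Theor. Inform. Appl. 51 (2017), 181--189.

\end{document}
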